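# The Lévy–Lorentz gas with infinite-mean gaps: first passage, scaling limit, and the Burioni–Caniparoli–Vezzani conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle moves at unit speed between the points of a heavy-tailed renewal process, following an independent random walk. We determine the exact tail of its first-passage time, whose exponent was unknown for infinite-mean gaps. We prove the Burioni–Caniparoli–Vezzani conjecture on its moments in the infinite-mean case, with prefactors, through precise large deviations on all scales from the typical to the ballistic. We identify its scaling limit, correcting the limit stated in the literature. We also prove quenched theorems for infinite-mean media.

## 1. The model and previous results

Let $(\zeta_k)_{k\in\mathbb Z}$ be i.i.d. and positive. Put $\omega_0=0$ and $\omega_k-\omega_{k-1}=\zeta_k$, and call $[\omega_{k-1},\omega_k]$ *gap $k$*. Let $S$ be an independent random walk on $\mathbb Z$ started at $0$, with steps $\xi_j$ whose support generates $\mathbb Z$. The particle $X_t$ visits $\omega_{S_0},\omega_{S_1},\dots$ in order, at unit speed. When $S$ is the simple symmetric walk, this is the Lévy–Lorentz gas of Barkai, Fleurov and Klafter [1].

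Let $N_j(k)$ count the crossings of $[k-1,k]$ by the first $j$ steps. The $j$-th flight ends at time $T_j=\sum_kN_j(k)\zeta_k$. Define
$$\mathcal T=\min\{j:S_j>0\},\qquad \tau=\inf\{t:X_t>0\}.$$
Thus $\tau$ is the first-passage time and $T_{\mathcal T}$ is the first ladder length. We write $P$ for the annealed law and $P_\omega$ for the law given the medium. We assume the following.

**(M)** $\psi(s)=-\log Ee^{-s\zeta_1}$ is regularly varying at $0$ with index $\alpha\in(0,1]$.

For $\alpha<1$ this means that $\bar F(x)=P(\zeta_1>x)$ is regularly varying with index $-\alpha$, and then $\psi(1/x)\sim\Gamma(1-\alpha)\bar F(x)$. Every finite-mean law has $\alpha=1$.

**(W)** $S_N/a_N\Rightarrow W_1$, where $W$ is a strictly stable process of index $\beta\in(0,2]$ and $\rho=P(W_1>0)\in(0,1)$. For $\beta=2$, $W$ is standard Brownian motion.

To my knowledge, the best previous results are these.

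* **First passage.** For symmetric walks with $\beta\in[1,2)$, in normal domains of attraction, Bianchi, Cristadoro and Pozzoli [3] proved, up to slowly varying factors,
$$t^{-\min(\alpha,1/2)}\lesssim P(\tau>t)\lesssim t^{-\alpha/2},\qquad t^{-\min(\alpha\beta,1)/2}\lesssim P(T_{\mathcal T}>t)\lesssim t^{-\alpha/2}.\tag{1}$$

* **Moments.** For the simple walk and $\bar F(x)\sim x^{-\alpha}$ with $\alpha<1$, Burioni, Caniparoli and Vezzani [6] predicted that $E|X_t|^q$ grows like $t^{q/(1+\alpha)}$ for $q<\alpha$ and like $t^{q-\alpha^2/(1+\alpha)}$ for $q>\alpha$. A heuristic for the ballistic tail is given in [13]. Zamparo [14] proved the corresponding predictions for finite-mean gaps.

* **Scaling limit.** For $\alpha<1$ and steps with a moment of order greater than $2/\alpha$, Bianchi, Lenci and Pène [4] found the scale $t^{1/(1+\alpha)}$ and the limit of the times $T_j$, following Kesten and Spitzer [10]. Their stated limit for $X$ needs a correction, explained after Theorem 2.

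* **Quenched results.** Lenci's survey [11] calls the absence of quenched theorems for infinite-mean gaps the main shortcoming of the theory.

## 2. Results

If $\beta>1$, put $m=E|\xi_1|$ and $h_N=mN/a_N$. Otherwise put $h_N=1$. Let
$$\delta=\frac1{\alpha\beta}+\Big(1-\frac1\beta\Big)_+,\qquad \kappa=\frac1{\beta\delta}.$$
The sequence $h_N/\psi^{-1}(1/a_N)$ is regularly varying with index $\delta$. Let $n=n(t)$ be an integer-valued asymptotic inverse, and set
$$r=a_n,\qquad h=h_n,\qquad b=t/h,\qquad\text{so that } r\psi(1/b)\to1.$$
The functions $n,r,b$ are regularly varying with indices $1/\delta,\ \kappa,\ \kappa/\alpha$. They are the typical number of flights, number of gaps visited, and displacement at time $t$.

**Theorem 1 (first passage).** Let $\theta=\rho/\delta$. If $\beta\ne1$, there are constants $C_\tau,C_T\in(0,\infty)$, depending only on $\alpha$ and the law of $W$, such that
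$$P(\tau>t)\sim C_\tau P(\mathcal T>n(t)),\qquad P(T_{\mathcal T}>t)\sim C_TP(\mathcal T>n(t)).$$
Both tails are regularly varying with index $-\theta$, and $C_\tau=C_T$ if $\beta>1$. If $\beta=1$, both tails are $t^{-\theta+o(1)}$.

For symmetric walks with $\beta>1$ this gives
$$\theta=\frac{\alpha\beta}{2(1+\alpha(\beta-1))}.$$
So for $\alpha<1<\beta$, none of the four bounds in (1) is sharp. At $\beta=1$ we determine only the exponent.

For the rest of this section, $\alpha<1<\beta$. Let $L_u(y)$ be the local time of $W$. Let $Z$ be an independent two-sided càdlàg subordinator with Laplace exponent $s^\alpha$ and $Z(0)=0$, and put $\mu=dZ$. The clock $\Delta_u=\int L_u\,d\mu$ is continuous and strictly increasing, and $\Delta_u\overset d=u^\delta\Delta_1$. With independent uniform variables $U_s$ on $[0,1]$, set
$$u(s)=\Delta^{-1}(s),\qquad Y_s=W_{u(s)},\qquad \Xi_s=Z(Y_s-)+U_s\,\mu\{Y_s\}.$$
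For $\beta=2$, $Y$ is the Fontes–Isopi–Newman diffusion [8].

**Theorem 2 (scaling limit).** For $0<s_1<\dots<s_d$,
$$(X_{ts_l}/b)_{l\le d}\Rightarrow(\Xi_{s_l})_{l\le d}.$$
Moreover, the $P_\omega$-law of the left side converges in distribution, as a random measure, to the law of the right side given $Z$.

Theorem 2.1 of [4] states the limit as $Z(Y_s)$, with $Z$ continuous from the side away from the origin. Its proof uses that $Z$ is a.s. continuous at $Y_s$. In fact $Z$ a.s. jumps at $Y_s$ (Section 5, Step 1). The particle is uniformly distributed inside a macroscopic gap, whereas that formula places it at the far endpoint, so the two laws differ. The scaling exponent in [4] and its limit theorem for $T_j$ are unaffected.

For $y>0$, let $\sigma_\infty(y)$ be the time at which $Y$ first hits $y$. Let $\sigma_j(y)$ be the time of the $j$-th jump of $Y$ across $y$ before $\sigma_\infty(y)$, or $\sigma_\infty(y)$ if there are fewer than $j$ such jumps. For $z,v>0$ define
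$$\Phi_v(y,z)=\sum_{j\ge1}(-1)^{j-1}\min\Big\{z,\Big(\frac{1-\sigma_j(y)}v-(j-1)z\Big)_+\Big\}.$$
Put $\Phi_0(y,z)=zU_1$ if $\sigma_\infty(y)<1$, and $\Phi_0(y,z)=z1_{\{Y_1>y\}}$ otherwise. Let
$$G_+(v)=\int_0^\infty\!\!\int_0^\infty P(\Phi_v(y,z)>1)\,\alpha z^{-\alpha-1}\,dz\,dy .$$
Define $G_-$ in the same way from $-W$, and put $G=G_++G_-$.

**Theorem 3 (large deviations and moments).** If $x/b\to\infty$ and $x/t\to v\in[0,1)$, then
$$P(\pm X_t>x)\sim G_\pm(v)\,r\bar F(x),\qquad 0<G_\pm(v)<\infty.\tag{2}$$
For every $q>0$,
$$E|X_t|^q\sim\begin{cases}b^q\,E|\Xi_1|^q,&q<\alpha,\\[2pt] G(0)\,r\int_b^t\alpha x^{\alpha-1}\bar F(x)\,dx,&q=\alpha,\\[2pt] t^q\,r\bar F(t)\int_0^1qv^{q-\alpha-1}G(v)\,dv,&q>\alpha.\end{cases}$$

**Corollary 4 (the conjecture of [6], with constants).** Let $S$ be the simple symmetric walk and $\bar F(x)\sim x^{-\alpha}$. Then $\kappa=\alpha/(1+\alpha)$. Put $\nu=1/(1+\alpha)$, $\Gamma_\alpha=\Gamma(1-\alpha)^\nu$, and
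$$\Lambda=\Big(\frac{\nu^2}2\Big)^{\kappa}\frac{\Gamma(\nu)\Gamma(2\nu)^2}{\Gamma(3\nu)},\qquad I_q=\int_0^\infty\operatorname{dist}(1,2w\mathbb Z)^q\,\alpha w^{-\alpha-1}dw .$$
Then
$$E|X_t|^q\sim\begin{cases}\Gamma_\alpha^q\,E|\Xi_1|^q\;t^{q/(1+\alpha)},&q<\alpha,\\[4pt] \dfrac{2\Lambda\kappa}{\Gamma_\alpha\Gamma(\kappa)}\;t^{\alpha/(1+\alpha)}\log t,&q=\alpha,\\[8pt] \dfrac{2\Lambda I_q\,\Gamma(q-\alpha+1)}{\Gamma_\alpha\Gamma(q-\alpha+1+\kappa)}\;t^{q-\alpha^2/(1+\alpha)},&q>\alpha,\end{cases}$$
and
$$P(\tau>t)\sim2\Gamma_\alpha\Big(\frac{\nu^2}2\Big)^{\nu}\frac{\Gamma(\kappa)}{\Gamma(\nu)\Gamma(1+\nu)}\;t^{-\alpha/(1+\alpha)}.$$

**Theorem 5 (almost sure exponents).** Let $S$ be the simple symmetric walk. For almost every medium and all $q>0$,
$$E_\omega|X_t|^q=t^{q/(1+\alpha)+o(1)},\qquad P_\omega(\tau>t)=t^{-\alpha/(1+\alpha)+o(1)}.$$

Thus a typical infinite-mean medium is superdiffusive, unlike a typical finite-mean one [14]. The change of slope at $q=\alpha$ is a purely annealed effect.

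## 3. Crossing numbers

The constants $c,C$ may change from line to line. We use Potter's bounds and Karamata's theorems [5], together with these standard facts [2]:

* $W$ enters both open half-lines immediately, and a.s. no jump begins or ends at a given point.
* For $\beta>1$, $W$ hits points and $L$ is jointly continuous. Also $L_u(0)>0$ for $u>0$, and $dL_u(y)$ is carried by $\{u:W_u=y\}$.

It suffices to prove each limit along a subsequence of an arbitrary sequence $t\to\infty$. By Skorokhod's invariance principle and representation theorem, we may assume that $W^n=S_{\lfloor n\cdot\rfloor}/a_n\to W$ a.s. in the $J_1$ topology. We pass from convergence in probability to a.s. convergence along subsequences without comment.

Put $\ell^n_u(y)=N_{\lfloor nu\rfloor}(\lceil a_ny\rceil)/h_n$. For $\beta<1$, let $L_u(y)$ denote the number of jumps of $W$ across $y$ up to time $u$. It is integrable in $y$, because $W$ has finite variation.

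**Lemma 6.**

(a) If $\beta>1$, then $\sup_{u\le K}\|\ell_u^n-L_u\|_1\to0$ in probability for every $K$.

(b) If $\beta<1$, and random times satisfy $u_n\to u$ and $W^n_{u_n}\to W_u$ a.s., then $\|\ell^n_{u_n}-L_u\|_1\to0$ in probability.

*Proof.* (a) By monotonicity in $u$ and the $L^1$-continuity of $u\mapsto L_u$, we may fix $u$. Let $N^A$ and $\ell^A$ count only steps with $|\xi_j|\le A$, and put $\lambda=E[|\xi_1|;|\xi_1|\le A]/m$. Since $E\|\ell_u^n-\ell^A\|_1\le u(1-\lambda)$, it suffices to prove $\ell^A\to\lambda L_u$ for fixed $A$.

For bounded continuous $f$,
$$\int f\ell^A=\frac1{mn}\sum_{j\le nu}|\xi_j|1_{\{|\xi_j|\le A\}}f(S_{j-1}/a_n)+o(1)\longrightarrow\lambda\int_0^uf(W_s)\,ds=\lambda\int fL_u .\tag{3}$$
Indeed, replacing $|\xi_j|1_{\{|\xi_j|\le A\}}$ by its mean costs a martingale of variance $O(1/n)$. Hence $\ell^A dy\to\lambda L_udy$ weakly, and so $\langle\ell^A,L_u\rangle\to\lambda\|L_u\|_2^2$.

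Next write
$$\hat N(\vartheta)=\sum_kN^A_{\lfloor nu\rfloor}(k)e^{ik\vartheta}=\sum_{j\le nu}e^{i\vartheta S_{j-1}}g_\vartheta(\xi_j),\qquad |g_\vartheta|\le A.$$
Let $\hat\xi$ be the characteristic function of a step. Expanding the square and summing geometric series gives $E|\hat N(\vartheta)|^2\le Cn/|1-\hat\xi(\vartheta)|$. The function $|1-\hat\xi|$ is regularly varying at $0$ with index $\beta$ and has no other zero in $[-\pi,\pi]$. Also $n|1-\hat\xi(1/a_n)|$ has a positive limit. So for $p\in(1,\beta)$,
$$E\big|\hat N(v/a_n)/(mn)\big|^2\le C|v|^{-p},\qquad 1\le|v|\le\pi a_n .$$
By (3), $\hat N(v/a_n)/(mn)\to\lambda\hat L_u(v)$ boundedly. Parseval's identity now gives
$$\|\ell^A\|_2^2=\frac1{2\pi}\int_{|v|\le\pi a_n}\big|\hat N(v/a_n)/(mn)\big|^2dv\longrightarrow\lambda^2\|L_u\|_2^2 .$$
Therefore $\ell^A\to\lambda L_u$ in $L^2$. The supports stay bounded, so convergence also holds in $L^1$.

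(b) The jumps of $W^n$ larger than $\varepsilon$ up to time $u_n$ converge, with their endpoints, to those of $W$ up to time $u$. So their contribution converges in $L^1$. By Karamata's theorem, the smaller jumps up to time $K$ have expected total length at most $CK\varepsilon^{1-\beta}$ for large $n$. The same bound holds for $W$. Let $\varepsilon\to0$. ∎

Put $\mu_t=b^{-1}\sum_k\zeta_k\delta_{k/r}$, so that $T_{\lfloor nu\rfloor}/t=\int\ell^n_u\,d\mu_t$. Let $f_t\ge0$ be deterministic, constant on the cells $((k-1)/r,k/r]$, and supported in a fixed compact set. If $f_t\to f$ in $L^1$, then
$$-\log Ee^{-\int f_t\,d\mu_t}=\int r\psi(f_t(y)/b)\,dy\longrightarrow\int f^\alpha.\tag{4}$$
This follows from Vitali's theorem: $r\psi(s/b)\to s^\alpha$ locally uniformly, and $r\psi(s/b)\le C(1+s)$ by concavity.

## 4. Proof of Theorem 1

We use two results of fluctuation theory.

* $p_k=P(\mathcal T>k)$ is regularly varying with index $-\rho$ [5, §8.9].
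* Given $\mathcal T>k$, the variable $-S_k/a_k$ converges in law to a positive variable $\mathsf m$, the endpoint of the meander [7]. For $\beta=2$ it has the Rayleigh law.

Write $\tau_I=\sum_{k\in I}N_{\mathcal T}(k)\zeta_k$. This equals $\tau$ for $I=\{k\le0\}$ and $T_{\mathcal T}$ for $I=\mathbb Z$. Integrating out the medium gives
$$Ee^{-\tau_I/t}=Ee^{-\Psi_{\mathcal T}},\qquad\Psi_j=\sum_{k\in I}\psi(N_j(k)/t).$$
Assume first that $\beta\neq1$.

**Step 1: the size of a stopped path.** Let $R_j$ be the least integer $N\ge1$ such that $\max_{i\le j}|S_i|\le a_N$ and $\sum_{i\le j}|\xi_i|\le a_Nh_N$. For any bounded stopping time $\sigma$,
$$P(R_\sigma>N)\le C\,E\sigma/N.\tag{5}$$
To see this, note that the following quantities are all $O(1/N)$:
$$P(|\xi_1|>a_N),\quad\frac{|E[\xi_1;|\xi_1|\le a_N]|}{a_N},\quad\frac{E[\xi_1^2;|\xi_1|\le a_N]}{a_N^2},\quad\frac{E[|\xi_1|\wedge a_Nh_N]}{a_Nh_N}.$$
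For the first three this is part of the classical convergence criterion for (W). For the last it follows from the definition of $h_N$ if $\beta>1$, and from Karamata's theorem if $\beta<1$. Now truncate the steps at $a_N$. Apply Doob's inequality to the centred truncated walk, and Wald's identity with Markov's inequality to the large steps, the drift and the total length. This gives (5).

Since $E[\mathcal T\wedge k]\le Ckp_k$, we obtain
$$P(R_{\mathcal T\wedge k}>N)\le C\min\{p_N,\ kp_k/N\}.\tag{6}$$
The first bound uses $P(R_{\mathcal T}>N)\le p_N+P(R_{\mathcal T\wedge N}>N)$.

**Step 2: the start of the path is negligible.** We have $\rho<\alpha\delta=1/\beta+\alpha(1-1/\beta)_+$, because $\rho<1$, and $\rho\le1/\beta$ when $\beta>1$. Fix $\rho<\rho'<\gamma<\min(1,\alpha\delta)$.

If $R_j=N\le n$, then at most $2a_N$ bonds have been crossed, at most $a_Nh_N$ times in total. Concavity of $\psi$ and Potter's bounds give
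$$\Psi_j\le2a_N\psi(h_N/t)\le C(N/n)^\gamma .$$
For $k=\lfloor\eta n\rfloor$ with $\eta\in(0,1]$, (6) therefore yields, for large $t$,
$$E[1\wedge\Psi_{\mathcal T\wedge k}]\le Cp_n\int_0^1x^{\gamma-1}\min\{x^{-\rho'},\eta^{1-\rho'}/x\}\,dx\le C\eta^{\gamma-\rho'}p_n.\tag{7}$$

**Step 3: the rest of the path.** Define $\Psi'$ like $\Psi_{\mathcal T}$, counting only the steps after $k$. Since $\psi$ is increasing and subadditive,
$$0\le e^{-\Psi'}-e^{-\Psi_{\mathcal T}}\le1\wedge\Psi_{\mathcal T\wedge k}.$$
Let $c(y)$ be the first passage time of $W$ above $y>0$. The passage time and position are a.s. continuous functions of the path and the level. So Lemma 6 and (4) show the following. Given $\mathcal T>k$ and $S_k=-j$ with $j/r\to y$, the mean of $1-e^{-\Psi'}$ tends to
$$g(y)=1-E\exp\Big(-\int_{I_y}L_{c(y)}(x)^\alpha dx\Big)>0 .$$
Here $I_y=(-\infty,y]$ for $\tau$, and $I_y=\mathbb R$ for $T_{\mathcal T}$. The conditional limit theorem gives
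$$E[1-e^{-\Psi'}]/p_n\longrightarrow A_\eta:=\eta^{-\rho}Eg(\eta^{1/\beta}\mathsf m)\in(0,\infty).$$
By (7), all limit points of $(1-Ee^{-\tau_I/t})/p_n$ lie in $[A_\eta,A_\eta+C\eta^{\gamma-\rho'}]$, for every $\eta$. Hence this ratio converges to $A=\lim_{\eta\to0}A_\eta\in(0,\infty)$.

The function $p_{n(t)}$ is regularly varying with index $-\theta$, and $\theta<\alpha\le1$. Karamata's Tauberian theorem gives
$$P(\tau_I>t)\sim A\,p_{n(t)}/\Gamma(1-\theta).\tag{8}$$
For $\beta>1$, $L_{c(y)}$ vanishes above $y$, so the two constants agree.

**Step 4: $\beta=1$.** Steps 1 and 2 remain valid if the scales are defined with $h_N=N^\varepsilon$, since $E[|\xi_1|\wedge x]$ is slowly varying. Taking $\eta=1$ gives
$$P(T_{\mathcal T}>t)\le CE[1\wedge\Psi_{\mathcal T}]\le Cp_n=t^{-\rho/(1/\alpha+\varepsilon)+o(1)}.$$
For the lower bound use $h_N=1$. On $\{\mathcal T>n\}$ we have $\tau\ge|\omega_{S_n}|$, and conditionally on this event $|\omega_{S_n}|/t$ has a positive limit in law. Hence $P(\tau>ct)\ge cp_n=t^{-\alpha\rho+o(1)}$ for some $c>0$. Since $\tau\le T_{\mathcal T}$, letting $\varepsilon\to0$ completes the proof. ∎

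## 5. Proof of Theorem 2

From now on $\alpha<1<\beta$. Then $h\to\infty$. Also $h=o(b)$, since as functions of $r$ they have indices $\beta-1$ and $1/\alpha$.

Couple the media, independently of the walks, so that $\omega_{\lfloor r\cdot\rfloor}/b\to Z$ a.s. in $J_1$. Then $\mu_t\to\mu$ vaguely. For each atom $y$ of $\mu$ there are indices $k_t$ with
$$k_t/r\to y,\qquad\omega_{k_t-1}/b\to Z(y-),\qquad\zeta_{k_t}/b\to\mu\{y\}.$$
Apply (4), conditionally on the walks, to $f_t(y)=|\ell^n_u(y)-L_u(\lceil ry\rceil/r)|$. With monotonicity in $u$ and continuity of $L$, this gives
$$\sup_{u\le K}\int|\ell^n_u-L_u|\,d\mu_t\to0.\tag{9}$$
Thus $T_{\lfloor nu\rfloor}/t\to\Delta_u$. With $J(t)=\max\{j:T_j\le t\}$, it follows that $J(ts)/n\to u(s)$. Both limits are locally uniform.

The position inside a large gap depends on time at the resolution $b=o(t)$, which these limits do not see. We first average over time. We then remove the average by resampling a small part of the medium.

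**Step 1: time averages.** By (9), the time spent in gap $k_t$ before $ts$, divided by $t$, tends to
$$\mu\{y\}L_{u(s)}(y)=\int_0^s1_{\{Y_{s'}=y\}}ds'.$$
These limits sum to $s$ over all atoms. So $Y_s$ is an atom of $\mu$ for a.e. $s$. By scaling, it is an atom a.s. for each fixed $s>0$.

Each complete crossing sweeps its gap uniformly and takes time $o(t)$. Summing over atoms, for bounded continuous $f$ we get $\int_0^sf(X_{ts'}/b)\,ds'\to\int_0^s\bar f(s')\,ds'$, where
$$\bar f(s)=\int_0^1f\big(Z(Y_s-)+v\mu\{Y_s\}\big)dv .$$
Equivalently, almost surely,
$$f(X_{t\,\cdot}/b)\to\bar f\quad\text{weak-}*\text{ in }L^\infty(0,\infty).\tag{10}$$

**Step 2: linear independence.** Put $u_0=0$ and $u_l=u(s_l)$. Given $Z$, the times $u_1,\dots,u_d$ are predictable, so $W$ is a.s. continuous at each of them. We claim that $L_{u_1},\dots,L_{u_d}$ are a.s. linearly independent.

Condition on $Z$ and on $W$ up to time $u_{l-1}$. Let $\mathcal V$ be a finite-dimensional space of compactly supported continuous functions determined by this information. The numbers $\max\operatorname{supp}f$ and $\min\operatorname{supp}f$, for $0\ne f\in\mathcal V$, form a finite set. This is because functions with distinct right endpoints, or with distinct left endpoints, are linearly independent.

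For $f=L_{u_l}-L_{u_{l-1}}$ these endpoints are the supremum and infimum of $W$ on $[u_{l-1},u_l]$. Both differ from $W_{u_{l-1}}$, and at least one differs from $W_{u_l}$. That one equals the supremum or infimum of $W$ on $u_{l-1}+[v,v']$ for some rationals $0<v<v'$. These countably many variables have atomless conditional laws, since $W_v$ has a density. Hence a.s. $f\notin\mathcal V$, which proves the claim.

**Step 3: resampling.** Let $f_1,\dots,f_d$ be bounded and Lipschitz, and let $B$ be a finite union of compact intervals. Replace the gaps with $k/r\in B$, and the restriction of $\mu$ to $B$, by independent copies coupled as above. Keep the same walk, and denote the new objects by primes. They have the same laws as the old ones. Define
$$D_{t,l}=\frac1t\sum_{k/r\in B}N_{J(ts_l)}(k)(\zeta_k'-\zeta_k),\qquad D_l=\int_BL_{u_l}\,d(\mu'-\mu).$$
By (9), $D_t\to D$ in $\mathbb R^d$.

Given $\eta>0$, we choose in turn a finite set $Q\subset\mathbb Q$, a number $\varepsilon\in(0,s_1/2)$, and a small neighbourhood $B$ of $Q$. Let $\mathcal E$ be the event that

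1. the restrictions of $L_{u_1},\dots,L_{u_d}$ to $Q$ are linearly independent, and
2. for each $l$, the closed convex hull of $W([u(s_l-2\varepsilon),u(s_l+2\varepsilon)])$ misses $B$.

The choices can be made so that
$$P(\mathcal E^c)<\eta,\qquad P\big(|D|_\infty\ge\varepsilon\ \text{ or }\ (\mu+\mu')(B)\ge\eta\big)<\eta .\tag{11}$$
For condition 1 use Step 2. For condition 2, $W$ is continuous at $u_l$, and $W_{u_l}$ is an atom of $\mu$, hence irrational. The second bound holds once $B$ is small.

On $\mathcal E$, for large $t$, the particle meets no resampled gap during $[t(s_l-\varepsilon),t(s_l+\varepsilon)]$. The particle $X'$ follows that part of the itinerary with the constant delay $tD_{t,l}$. So if $|D_t|_\infty<\varepsilon$,
$$|X'_{ts_l}-X_{t(s_l-D_{t,l})}|\le b\,(\mu_t+\mu'_t)(B).\tag{12}$$
Likewise, on $\mathcal E\cap\{|D|_\infty<\varepsilon\}$ we have $Y'_{s_l}=Y_{s_l-D_l}$, and hence
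$$|\bar f_l^{\,\prime}(s_l)-\bar f_l(s_l-D_l)|\le C(\mu+\mu')(B).\tag{13}$$

**Step 4: a local limit theorem for the delay.** Condition on the $\sigma$-field $\mathcal G$ generated by all unprimed objects, and work on $\mathcal E$. Until (14), constants may depend on $\mathcal G$.

Put $v_k=(N_{J(ts_l)}(k)/h)_{l\le d}$. Then $D_t$ is a constant plus $\sum_{k/r\in B}v_k\zeta'_k/b$. By Lemma 6, condition 1 and continuity of $L$, the following holds for large $t$. For every unit vector $e$, at least $cr$ indices with $k/r\in B$ satisfy $|v_k|\le C$ and $|e\cdot v_k|\ge c$.

By (M), $|Ee^{ix\zeta_1}|\le e^{-c\psi(|x|)}$ for small $|x|$. So for some $c_0>0$ and all $|\vartheta|\le c_0b$,
$$\big|E[e^{i\vartheta\cdot D_t}\mid\mathcal G]\big|\le e^{-cr\psi(c|\vartheta|/b)}\le Ce^{-c|\vartheta|^{\alpha/2}}.$$
We now smooth, as in Stone's proof of the local limit theorem. Let $V$ be an independent vector whose characteristic function is supported in the unit ball, and set $\tilde D_t=D_t+V/(c_0b)$. By Fourier inversion and dominated convergence, the conditional density $\phi_t$ of $\tilde D_t$ converges uniformly to the conditional density $\phi$ of $D$.

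Replacing $D_t$ by $\tilde D_t$ changes real time by $O(t/b)=O(h)=o(b)$. As the speed is one, it changes $X/b$ by $o(1)$. Tensor products preserve bounded weak-$*$ convergence, so (10) gives
$$\int_{(-\varepsilon,\varepsilon)^d}\phi_t(w)\prod_lf_l(X_{t(s_l-w_l)}/b)\,dw\longrightarrow\int_{(-\varepsilon,\varepsilon)^d}\phi(w)\prod_l\bar f_l(s_l-w_l)\,dw.\tag{14}$$
Take expectations on $\mathcal E$, using bounded convergence, and apply (11)–(13). This gives
$$\limsup_t\Big|E\prod_lf_l(X'_{ts_l}/b)-E\prod_l\bar f_l^{\,\prime}(s_l)\Big|\le C\eta,$$
where $C$ depends only on the $f_l$. The primes can be dropped, and $\eta$ is arbitrary. This proves annealed convergence.

**Step 5: quenched convergence.** The same proof applies to finitely many independent walks in one medium, with $l$ indexing pairs (walk, time). In Step 2, treat the walks in turn and include the profiles of the earlier walks in $\mathcal V$. The limits share $Z$ and are conditionally independent given $Z$. Joint moments of quenched expectations are exactly such multi-particle expectations. They therefore converge, which proves the last assertion. ∎

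## 6. Proof of Theorem 3

The mechanism is a single long gap, as in [13, 14]. It suffices to treat positive deviations. For $k\ge1$ put
$$H_k=\inf\{s:X_s>\omega_{k-1}\},\qquad M=\#\{k\ge1:H_k<t\}.$$
Then $X_t\le\omega_M$, and $H_k$ is independent of $\zeta_k$.

**Lemma 7.** For $p\in(1,\beta)$ and large $t$, $\|M\|_p\le Cr$. Consequently
$$P(X_t>x)\le Cr\bar F(x)\qquad\text{for all }x>0.\tag{15}$$

*Proof.* Let $O_i=\max_{j\le n}|S_{in+j}-S_{in}|$. It is independent of $T_{in}$, and $\|O_i\|_p\le Cr$ by (5) with $\sigma=n$. Since $M\le\sum_{i\ge0}1_{\{T_{in}\le t\}}O_i$,
$$\|M\|_p\le Cr\sum_{i\ge0}P(T_{in}\le t)^{1/p}.$$
By Lemma 6, for large $N$, with probability at least $1/2$ a walk of $N$ steps crosses at least $ca_N$ bonds at least $ch_N$ times each.

For $i\ge1$ put $j=\lfloor\sqrt i\rfloor$, and consider $j$ consecutive blocks of $N=jn$ steps. Outside an event of probability $2^{-j}$, some block has this property. In that case
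$$E[e^{-T_{in}/t}\mid S]\le e^{-ca_N\psi(ch_N/t)}\le e^{-cj^{1/3}},$$
because $h_N\ge ch$ and $a_N\ge cj^{1/3}r$. Thus $P(T_{in}\le t)\le2^{-j}+e^{1-cj^{1/3}}$, and the series is bounded.

For $x\ge1$, independence of $H_k$ and $\zeta_k$ and Karamata's theorem give
$$P(X_t>x)\le x^{-1}E\sum_k1_{\{H_k<t\}}(\zeta_k\wedge x)=x^{-1}E[M]\,E[\zeta_1\wedge x]\le Cr\bar F(x).$$
For $x<1$, (15) is trivial. ∎

**Lemma 8.** Let $x/b\to\infty$ and $x/t\to v\in[0,1)$. Let $y$ be uniform on $(0,K)$, and let $z_t\to z$ be positive variables with $z$ atomless. Take $y$ and $(z_t,z)$ independent of each other and of everything else. Let $X^*$ be the motion obtained by giving gap $k=\lceil ry\rceil$ the length $z_tx$. Then
$$X_t^*/x\Rightarrow\Phi_v(y,z),\qquad P(\Phi_v(y,z)=1)=0.$$

*Proof.* Scaling gives $\sigma_j(y)\overset d=y^{1/\kappa}\sigma_j(1)$. So each $\sigma_j=\sigma_j(y)$, $1\le j\le\infty$, is atomless. For $v>0$, $\Phi_v$ equals $0$, $z$, or one of the countably many variables $\pm((1-\sigma_j)/v-iz)$ with $i\in\mathbb Z$. This proves the last assertion, which is clear for $v=0$.

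Put $c_j=u(\sigma_j)$. On $[0,u]$ with $u<c_\infty$, the path $W$ stays at positive distance from $y$ and crosses it by finitely many jumps. By $J_1$ convergence these match the crossings of bond $k$. For rational $u>c_\infty$, Lemma 6 gives $N_{\lfloor nu\rfloor}(k)/h\to L_u(y)>0$. Hence the $j$-th crossing occurs at step $n(c_j+o(1))$.

Almost surely $y$ is not an atom of $\mu$. By (9), the time spent outside gap $k$ during $\lfloor nu\rfloor$ flights is therefore $t(\Delta_u+o(1))$. So the $j$-th crossing begins at time
$$t(\sigma_j+o(1))+(j-1)z_tx .$$
Only $O(n)$ flights occur by time $2t$, so the other gaps contribute $O(b)=o(x)$ to the position.

If $v>0$, the number of crossings before time $t$ is bounded. Adding their signed lengths gives $X^*_t/x\to\Phi_v$. If $v=0$ and $\sigma_\infty>1$, that number is again bounded and the crossings take time $o(t)$. So $X_t^*/x\to z1_{\{Y_1>y\}}$.

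It remains to treat $v=0$ and $\sigma_\infty<1$. Since $hx/t\to\infty$, the number of flights made by time $ts$ is $n(c_\infty+o(1))$ for every $s>\sigma_\infty$. On compact intervals of such $s$, the particle therefore spends all but $o(t)$ of its time in gap $k$, and each crossing takes time $o(t)$. Thus for bounded Lipschitz $f$,
$$f(X^*_{t\,\cdot}/x)\to\int_0^1f(zw)\,dw\quad\text{weak-}*\text{ on }(\sigma_\infty,\infty).\tag{16}$$

Apply Steps 3 and 4 of Section 5 to $X^*$, with $d=1$, $s_1=1$, $u_1=c_\infty$, $Q=\{0\}$, and
$$\mathcal E=\{\sigma_\infty<1-2\varepsilon,\ y\notin B\}.$$
The two properties used there hold. First, $L_{c_\infty}(0)>0$. Second, $W$ is continuous at $c_\infty$ with value $y$, so on $\mathcal E$ no resampled gap is met during $[t(1-\varepsilon),t(1+\varepsilon)]$ for large $t$. With (16) in place of (10), we obtain
$$E\big[f(X^{*\prime}_t/x);\ \mathcal E,\ |D|<\varepsilon\big]\to E\big[f(zU_1);\ \mathcal E,\ |D|<\varepsilon\big].$$
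Now $\sigma'_\infty=\sigma_\infty+D$. So $\mathcal E\cap\{|D|<\varepsilon\}$ is contained in $\{\sigma'_\infty<1\}$, and the difference has arbitrarily small probability when $\varepsilon$ and then $B$ are small. On $\{\sigma'_\infty>1\}$ the previous case applies to the primed medium. As $X^{*\prime}$ has the law of $X^*$, the lemma follows. ∎

**Proof of (2).** Fix $\varepsilon\in(0,1)$ and $K$. As in Lemma 7,
$$P\big(X_t>x,\ \max_{1\le k\le M}\zeta_k\le\varepsilon x\big)\le x^{-1}E[M]\,E[\zeta_1;\zeta_1\le\varepsilon x]\le C\varepsilon^{1-\alpha}r\bar F(x).$$
The rest of $P(X_t>x)$ is
$$\sum_{k\ge1}P\big(X_t>x,\ H_k<t,\ \zeta_1,\dots,\zeta_{k-1}\le\varepsilon x<\zeta_k\big).$$
By Lemma 7, the terms with $k>Kr$ total at most
$$\bar F(\varepsilon x)\sum_{k>Kr}P(M\ge k)\le C\varepsilon^{-\alpha}K^{1-p}r\bar F(x).$$

For $k\le Kr$, condition on $\zeta_k>\varepsilon x$. Since $x/b\to\infty$, we have $P(\omega_{k-1}>\varepsilon x)\to0$ uniformly in these $k$. So the conditions on $H_k$ and on the earlier gaps can be dropped. Also $\zeta_k/x$ converges in law to the density $\varepsilon^\alpha\alpha z^{-\alpha-1}$ on $(\varepsilon,\infty)$. By Lemma 8, the sum over $k\le Kr$, divided by $r\bar F(x)$, tends to
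$$\int_0^K\!\!\int_\varepsilon^\infty P(\Phi_v(y,z)>1)\,\alpha z^{-\alpha-1}dz\,dy .$$
Let $K\to\infty$ and then $\varepsilon\to0$. This proves (2). Finiteness of $G_+$ follows from (15). Positivity is clear for $v=0$. For $v>0$, note that $\Phi_v>1$ whenever $\sigma_1(y)<1-v$ and $z>1/v$.

**Moments.** We have $E|X_t|^q=\int_0^tqx^{q-1}P(|X_t|>x)\,dx$.

* If $q<\alpha$, then (15), $r\bar F(b)\asymp1$ and Potter's bounds make $|X_t/b|^q$ uniformly integrable. Apply Theorem 2.
* If $q>\alpha$, substitute $x=vt$ and use (2). After division by $t^qr\bar F(t)$, the integrand is dominated by $Cv^{q-\alpha-1-\varepsilon}$ with $\varepsilon<q-\alpha$.
* If $q=\alpha$, put $\lambda(x)=x^\alpha\bar F(x)$, which is slowly varying. The ranges $x\le Kb$ and $x\ge t/K$ contribute $O_K(r\lambda(b)+r\lambda(t))$. This is $o\big(r\int_b^t\lambda(x)\,dx/x\big)$, because $t/b\to\infty$. On the remaining range, (2) with $v=0$ holds uniformly as $t\to\infty$ and then $K\to\infty$.

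This completes the proof. ∎

## 7. Proof of Corollary 4

For $\beta=2$, all the $\sigma_j(y)$ equal $\sigma(y)=\Delta_{c(y)}$, and $g(y)=1-Ee^{-\sigma(y)}$. The first Ray–Knight theorem [12, Ch. XI] states that $x\mapsto L_{c(y)}(y-x)$ is a squared Bessel process started at $0$, of dimension $2$ on $[0,y]$ and of dimension $0$ afterwards. Writing $Q$ for the process of dimension $2$,
$$Ee^{-\sigma(y)}=E\Big[e^{-\int_0^yQ_x^\alpha dx}\,\varphi(Q_y)\Big].$$
By the Feynman–Kac formula, $\varphi$ is the bounded solution of $2x\varphi''=x^\alpha\varphi$ with $\varphi(0)=1$. In terms of $w=\sqrt2\,\nu x^{1/(2\nu)}$ and the modified Bessel function $K_\nu$,
$$\varphi(x)=\frac2{\Gamma(\nu)}\Big(\frac w2\Big)^\nu K_\nu(w),\qquad|\varphi'(0)|=\frac{\Gamma(\kappa)}{\Gamma(1+\nu)}\Big(\frac{\nu^2}2\Big)^\nu .$$

**First passage.** We have $Q_y\overset d=yQ_1$ with $EQ_1=2$, and $E\int_0^yQ_x^\alpha dx=Cy^{1+\alpha}$. Since $\varphi$ is convex, it follows that $g(y)\le Cy$ and $g(y)\sim2|\varphi'(0)|y$ as $y\to0$. Using $E\mathsf m=\sqrt{\pi/2}$ and $1-\theta=\nu$ in (8),
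$$C_\tau=\sqrt{2\pi}\,|\varphi'(0)|/\Gamma(\nu).$$
For the simple walk, $p_n\sim\sqrt{2/(\pi n)}$ and $r=h=\sqrt n\sim t^\kappa/\Gamma_\alpha$. This gives the stated tail.

**Moments.** Consider the Green density from $0$ of $Q$ killed at rate $x^\alpha$. It is the decaying solution of $2(xf')'=x^\alpha f$ with $f(x)\sim-\frac12\log x$ at $0$, namely $\nu K_0(w)$. We use the integral [9, 6.576.4]
$$\int_0^\infty(w/2)^{3\nu-1}K_0(w)K_\nu(w)\,dw=\frac{\Gamma(\nu)^2\Gamma(2\nu)^2}{4\Gamma(3\nu)}.$$
It gives
$$\int_0^\infty Ee^{-\sigma(y)}dy=\int_0^\infty\nu K_0(w)\varphi(x)\,dx=\Lambda .$$
By scaling, therefore,
$$\int_0^\infty P(\sigma(y)\in ds)\,dy=\Lambda s^{\kappa-1}ds/\Gamma(\kappa).$$
Since $EU_1^\alpha=\nu$, we get $G(0)=2\nu\Lambda/\Gamma(1+\kappa)$. For $v>0$ we have $v\Phi_v=\operatorname{dist}((1-\sigma(y))_+,2vz\mathbb Z)$. Hence for $q>\alpha$,
$$\int_0^1qv^{q-\alpha-1}G(v)\,dv=2I_q\int_0^\infty E(1-\sigma(y))_+^{q-\alpha}dy=\frac{2\Lambda I_q\,\Gamma(q-\alpha+1)}{\Gamma(q-\alpha+1+\kappa)}.$$
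Substitute these values and $b\sim\Gamma_\alpha t^\nu$ into Theorem 3. ∎

## 8. Proof of Theorem 5

Here $1/\kappa=1+1/\alpha$. Almost every medium has the following two properties.

1. For each $\eta>0$ and all large $l$, any $l$ consecutive gaps with indices in $[-l^2,l^2]$ include one of length at least $l^{1/\alpha-\eta}$. This follows from the Borel–Cantelli lemma.
2. $|\omega_{\pm k}|=k^{1/\alpha+o(1)}$. The lower bound follows from property 1. The upper bound follows from $\sum\zeta_i\le(\sum\zeta_i^{\alpha'})^{1/\alpha'}$ for $\alpha'<\alpha$ and the strong law.

Fix such a medium and a small $\varepsilon>0$. Put $k_\pm=\lfloor t^{\kappa\pm2\varepsilon}\rfloor$ and $l=\lfloor t^{\kappa+\varepsilon}\rfloor$. We first show that
$$P_\omega\big(X\text{ reaches }\omega_{k_+}\text{ or }\omega_{-k_+}\text{ by time }t\big)\le Ce^{-ct^\varepsilon}.\tag{17}$$
Divide the first $k_+$ positive gaps into blocks of $2l$, and use property 1 to choose a long gap in the first half of each block. From the right end of that gap, the walk reaches the end of the block before recrossing the gap with probability at most $1/(l+1)$. So with probability at least $1/e$ it crosses the gap at least $l$ times first. This takes time at least $l^{1/\kappa-\eta}$, which exceeds $t$ if $\eta$ is small. These events are independent across blocks by the strong Markov property. The negative side is the same, so (17) holds.

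**Moments.** Since $|X_t|\le t$, (17) gives $E_\omega|X_t|^q\le t^{q(\kappa+2\varepsilon)/\alpha+o(1)}$.

Before the walk reaches $\pm k_-$, each bond is crossed at most $k_-$ times on average. The mean real time needed is thus at most $k_-(\omega_{k_-}-\omega_{-k_-})=o(t)$. From $\pm k_-$, the walk reaches $\pm k_+$ before $\pm\lfloor k_-/2\rfloor$ with probability at least $ct^{-4\varepsilon}$. By (17), with probability at least $ct^{-4\varepsilon}$ the particle is in the course of such a passage at time $t$. Hence
$$E_\omega|X_t|^q\ge t^{-4\varepsilon+q(\kappa-2\varepsilon)/\alpha+o(1)}.$$

**First passage.** The walk reaches $-k$ before $1$ with probability $1/(k+1)$. So (17) gives $P_\omega(\tau>t)\ge ct^{-\kappa-2\varepsilon}$.

Before $\mathcal T$, each negative bond is crossed twice on average. By Markov's inequality,
$$P_\omega(\tau>t)\le\frac1{k+1}+\frac{2|\omega_{-k}|}t .$$
For $k=\lfloor t^\kappa\rfloor$ the right side is $t^{-\kappa+o(1)}$. Letting $\varepsilon\to0$ proves both statements. ∎
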